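\documentclass[a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\sqa}{\sqrt{a^{(1)}}}
\newcommand{\wts}{\stackrel{2}\rightharpoonup}
\newcommand{\sts}{\stackrel{2}\rightarrow}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Err}{Err}

\begin{document}

\title{\itshape Two-scale homogenization of high contrast periodic PDE systems
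with an arbitrary degeneracy: convergence and sharp error estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Dirichlet resolvent problems for symmetric elliptic systems with periodic
coefficients $a^{(1)}(x/\ep)+\ep^2a^{(0)}(x/\ep)$. Kamotski and Smyshlyaev proved two-scale
resolvent convergence, with no rate, when $a^{(1)}$ is pointwise non-negative and satisfies a
decomposition assumption. We remove the decomposition assumption, and relax pointwise
non-negativity to non-negativity in the integral sense, which is necessary. In the same generality
we estimate the error through a modulus $\omega(\ep)$, which is defined on the periodicity cell and
always tends to zero. For data with one derivative in the slow variable, the error is
$O(\omega(\ep)^{1/4})$ in bounded domains star-shaped with respect to a ball, and
$O(\omega(\ep)^\gamma)$, $\gamma>0$, in every bounded Lipschitz domain. The decomposition
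assumption implies $\omega(\ep)=O(\ep)$. The resulting rate $\ep^{1/4}$ is attained by an elastic
laminate, whereas without that assumption the convergence can be arbitrarily slow.
\end{abstract}

\section{Introduction}

When the contrast in a medium of small period $\ep$ is of order $\ep^2$, solutions keep
oscillating at leading order, and their limit depends on both a slow and a fast variable. The
basic example is the double porosity model \cite{ADH}. Its analysis by two-scale convergence
\cite{Ng,Al} was turned by Zhikov \cite{Zh} into a theory of two-scale resolvent convergence.

Kamotski and Smyshlyaev \cite{KS} extended this theory to systems with coefficients
$a^{(1)}(x/\ep)+\ep^2a^{(0)}(x/\ep)$. Their main result, \cite[Theorem 5.6]{KS}, identifies the
two-scale limit of the Dirichlet resolvent problem under two restrictions on $a^{(1)}$. One is
pointwise non-negativity. The other is their `key assumption', a spectral gap condition on the
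cell, see \eqref{gap} below. It fails for example for the highly anisotropic fibers of
\cite{CSZ}, and a general treatment of such cases is left open in \cite{KS}. The theorem gives no
rate of convergence.

Rates have since been obtained in more special settings. In the whole space there are operator
norm estimates for double porosity \cite{ChCo}, and Cooper, Kamotski and Smyshlyaev \cite{CKS}
built an abstract theory of such estimates, again under a spectral gap condition. Cooper and
Kamotski \cite{CK} recently proved an $O(\ep)$ operator estimate in $\R^3$ for the anisotropic
fibers. In bounded domains, Bonhomme, Duerinckx and Gloria \cite{BDG} obtained the rate
$\ep^{1/2}$ for periodic and random double porosity, when the inclusions do not cross the boundary
and the homogenized solution is sufficiently regular. Tensors which are non-negative only in the
integral sense have been studied, without the $\ep^2$-term, in \cite{GMT,BF,BP}. Degenerate
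scalar functionals whose two-scale limits do not depend on the fast variable are treated in
\cite{DE}. We know of no convergence theorem for a general $a^{(1)}$, and of no error estimate in
a bounded domain for the general class of \cite{KS}.

This paper provides both. Theorem \ref{main} establishes two-scale resolvent convergence for
every bounded symmetric $a^{(1)}$ which is non-negative in the integral sense, in a class of
domains containing that of \cite{KS}. Theorem \ref{rate} makes the convergence quantitative with
no further assumption on the coefficients. In a bounded convex domain, for example, it gives
\[
\|u^\ep-S_\ep u_0\|_2+\|\ep\nabla u^\ep-S_\ep\nabla_yu_0\|_2\,\le\,
C\,\omega(\ep)^{1/4}\bigl(\|f\|_2+\|\nabla_xf\|_2\bigr).
\]
Here $u_0(x,y)$ is the two-scale limit, $S_\ep u_0$ is a smoothed version of $u_0(x,x/\ep)$, and
the right hand side of the equation is $S_\ep f$. The modulus $\omega(\ep)$ always tends to zero.
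It is of order $\ep$ for all the systems of \cite{KS}, and also for the fibers of \cite{CSZ,CK}.
Section \ref{sharp} shows that the exponent $1/4$ is optimal, already within the class of
\cite{KS}, and that no rate independent of $a^{(1)}$ exists. In particular the rate $\ep^{1/2}$ of
\cite{BDG} does not extend to general systems.

For a general bounded Lipschitz domain our result is weaker. The exponent is positive for every
value of the spectral parameter $\lambda>0$ and is arbitrarily close to $1/4$ for large $\lambda$,
but we do not prove that it equals $1/4$. Also, our rates require some regularity of the data, so
they do not contain the whole space operator estimates of \cite{ChCo,CKS,CK}.

The proof has two independent parts. The first compares the exact and the limit forms at each
macroscopic frequency (Theorem \ref{fibre}). It uses a splitting of the cell space taken from
\cite{CKS,CK}, with a penalized corrector in the tradition of \cite{PV}. Compactness replaces the
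spectral gap, and the dangerous third order term is controlled by non-negativity alone. The error
in an arbitrary open set is thereby reduced to the sensitivity of the \emph{limit} problem to a
displacement of the boundary by $\omega(\ep)^{1/2}$ (Theorem \ref{basic}). The second part
estimates this sensitivity, although the limit operator need not be elliptic in the slow variable.

\section{Formulation}

\subsection{The resolvent problem}

Let $\Omega\subset\R^d$ be open, and let $Q=[0,1)^d$ be the periodicity torus. Functions are
complex-valued, and we omit the number of components from the notation for spaces. Functions on
$\Omega$ are extended by zero unless they are given on $\R^d$. We write $|\cdot|_2$ for the norm
of $L^2(Q)$, and $\|\cdot\|_2$ for that of $L^2(\R^d)$ or $L^2(\R^d\times Q)$. For a Hermitian
form $c$ we set $c[u]:=c(u,u)$. We will often use \emph{polarization}: if $p$ is an inner product
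and $|c[u]|\le Kp[u]$ for all $u$, then $|c(u,v)|\le Kp[u]^{1/2}p[v]^{1/2}$.

The $n\times n$ matrix $\rho(y)$ and the tensors $a^{(0)}(y)$, $a^{(1)}(y)$, which act on
$n\times d$ matrices, are real, symmetric, measurable, bounded and $Q$-periodic. Throughout the
paper we assume that, for some $\nu>0$ and all $u\in H^1(\R^d)$,
\begin{gather}
\rho\ge\nu I,\qquad
\int_{\R^d}\bigl(a^{(1)}+a^{(0)}\bigr)\nabla u\cdot\overline{\nabla u}\,dy\ge\nu\|\nabla u\|_2^2,
\label{coerc}\\
\int_{\R^d}a^{(1)}\nabla u\cdot\overline{\nabla u}\,dy\ge0. \label{nonneg}
\end{gather}
Condition \eqref{coerc} is as in \cite{KS}. In place of \eqref{nonneg}, that paper requires
\begin{equation}
a^{(1)}(y)\zeta\cdot\zeta\ge0\quad\text{for all }\zeta\in\R^{n\times d}\text{ and a.e. }y.
\label{P}
\end{equation}
We need \eqref{P} only for statements involving the square root $\sqa$.

Set $a^\ep(x)=a^{(1)}(x/\ep)+\ep^2a^{(0)}(x/\ep)$, $0<\ep\le1/2$, and
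$(u,\phi)_{H_\ep}=\int\rho(x/\ep)u\cdot\overline\phi\,dx$. Given $\lambda>0$ and
$f^\ep\in L^2(\Omega)$, we seek $u^\ep\in H^1_0(\Omega)$ such that
\begin{equation}
E_\ep(u^\ep,\phi):=\int_{\R^d}a^\ep\nabla u^\ep\cdot\overline{\nabla\phi}\,dx
+\lambda(u^\ep,\phi)_{H_\ep}=(f^\ep,\phi)_{H_\ep},\qquad\forall\phi\in H^1_0(\Omega).
\label{weak}
\end{equation}
Unless stated otherwise, constants $C,c>0$ may depend on the coefficients and on $\lambda$, but
not on $\ep$, on the data, or on the frequency $\xi$ introduced below.

\begin{remark}
Condition \eqref{nonneg} is necessary for the positivity of $E_\ep$. If it fails for some
$u\in C_0^\infty(\R^d)$ then, for any $\lambda$ and all small $\ep$, a suitable function
$u(x/\ep-k)$, $k\in{\mathbb Z}^d$, is supported in $\Omega$ and has negative energy. For constant
$a^{(1)}$, \eqref{nonneg} means non-negativity on rank one matrices. If $n,d\ge3$ this cannot in
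general be reduced to \eqref{P} by adding a null Lagrangian \cite{Te}.
\end{remark}

\subsection{Two-scale convergence and a lifting}

We denote weak and strong two-scale convergence in $L^2(\Omega)$ by $\wts$ and $\sts$, see
\cite{Al,Zh} or \cite[\S2.2]{KS}. Recall that bounded sequences have weakly convergent
subsequences, and that one can pass to the limit in the inner product of a weakly and a strongly
convergent sequence. Both convergences are preserved by bounded periodic multipliers.

Let $\square=[-1/2,1/2)^d$. The map $(x,z)\mapsto(x+\ep z,x/\ep)$ is a measure preserving
bijection of $\R^d\times\square$ onto $\R^d\times Q$. Define
\[
(S_\ep\psi)(x):=\int_\square\psi(x+\ep z,x/\ep)\,dz,\qquad
(K_\ep\phi)(x+\ep z,x/\ep):=\phi(x).
\]
This $S_\ep$ is Steklov smoothing as used by Zhikov and Pastukhova \cite{ZP}, and $K_\ep$ is a
variant of periodic unfolding \cite{CDG}. The operator $K_\ep:L^2(\R^d)\to L^2(\R^d\times Q)$ is
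an isometry, and $S_\ep=K_\ep^*$. Both intertwine multiplication by a periodic $c(y)$ with
multiplication by $c(x/\ep)$. With $\nabla^\ep:=\nabla_x+\ep^{-1}\nabla_y$,
\begin{equation}
\nabla S_\ep\psi=S_\ep\nabla^\ep\psi\quad\text{if }\psi,\nabla^\ep\psi\in L^2,\qquad
\nabla^\ep K_\ep\phi=K_\ep\nabla\phi\quad\text{if }\phi\in H^1(\R^d). \label{chain}
\end{equation}
The first identity is the chain rule for smooth $\psi$ and extends by mollification. The second
follows by duality.

For $\psi=g(x)c(y)$ with $g\in C_0^\infty$ and smooth $c$ we have
$\|S_\ep\psi-g\,c(\cdot/\ep)\|_2\to0$. Since $S_\ep$ is a contraction, $S_\ep\psi\sts\psi$ for
every $\psi\in L^2(\R^d\times Q)$. Consequently
\begin{equation}
\phi^\ep\sts\psi\quad\Longleftrightarrow\quad\|\phi^\ep-S_\ep\psi\|_{L^2(\Omega)}\to0.
\label{strong}
\end{equation}

\section{A priori estimates and functional spaces}

\subsection{A priori estimates and forms on the cell}

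By \eqref{coerc}, for $\phi\in H^1(\R^d)$,
\begin{equation}
E_\ep[\phi]\ge\frac34\int a^{(1)}(x/\ep)\nabla\phi\cdot\overline{\nabla\phi}\,dx
+\nu\|\ep\nabla\phi\|_2^2+\lambda\nu\|\phi\|_2^2. \label{apriori}
\end{equation}
Hence \eqref{weak} is uniquely solvable and $E_\ep[u^\ep]\le C\|f^\ep\|_2^2$.

For $\theta\in\R^d$ and $u,v$ in the periodic space $H^1_\#=H^1_\#(Q)$, put
$\nabla_\theta u=\nabla u+iu\otimes\theta$ and
\[
a_\theta(u,v)=\int_Qa^{(1)}\nabla_\theta u\cdot\overline{\nabla_\theta v},\qquad
b_\theta(u,v)=\int_Q\bigl(a^{(1)}+a^{(0)}\bigr)\nabla_\theta u\cdot\overline{\nabla_\theta v}
+\lambda\rho u\cdot\overline v .
\]
Apply \eqref{coerc} and \eqref{nonneg} to $\chi(y/R)e^{i\theta\cdot y}u(y)$, where
$\chi\in C_0^\infty$, divide by $R^d$ and let $R\to\infty$ (cf. \cite{GMT}). This gives
\begin{equation}
a_\theta[u]\ge0,\qquad b_\theta[u]\ge\nu|\nabla_\theta u|_2^2+\lambda\int_Q\rho u\cdot\overline u.
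\label{bloch}
\end{equation}
We write $a=a_0$, $b=b_0$, and equip $H^1_\#$ with the equivalent norm $\|u\|=b[u]^{1/2}$.

Let a hat denote the unitary Fourier transform in $x$, and set
$q^\ep_\xi:=(\ep^{-2}-1)a_{\ep\xi}+b_{\ep\xi}$. The transform turns $\nabla^\ep$ into
$\ep^{-1}\nabla_{\ep\xi}$. So, for $\psi$ and $\phi$ as in \eqref{chain},
\begin{equation}
E_\ep[\phi]=\int_{\R^d}q^\ep_\xi\bigl[\widehat{K_\ep\phi}(\xi)\bigr]d\xi,\qquad
E_\ep(S_\ep\psi,\phi)=\int_{\R^d}q^\ep_\xi\bigl(\hat\psi(\xi),\widehat{K_\ep\phi}(\xi)\bigr)d\xi.
\label{lift}
\end{equation}

Expand $a_\theta=a+a'_\theta+a''_\theta$, where the Hermitian forms $a'_\theta$ and $a''_\theta$
are linear and quadratic in $\theta$. The polynomial $t\mapsto a_{t\theta}[u]$ is non-negative on
$\R$, and therefore
\begin{equation}
0\le a''_\theta[u]\le C|\theta|^2|u|_2^2,\qquad
|a'_\theta[u]|\le2\,a[u]^{1/2}a''_\theta[u]^{1/2}. \label{discr}
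\end{equation}

\subsection{Functional spaces for the limit}

Let $V:=\{v\in H^1_\#:a[v]=0\}$. This is a closed subspace, and $a(v,\cdot)=0$ for $v\in V$. Let
$V^\bot$ be its $b$-orthogonal complement and $\Pi$ the $b$-orthogonal projector on $V$. Then $V$
and $V^\bot$ are also orthogonal for the inner product
\[
(u,v)_\ep:=\ep^{-2}a(u,v)+b(u,v),\qquad\|u\|_\ep^2:=(u,u)_\ep .
\]
By \eqref{discr} and polarization, $a'_\xi$ vanishes on $V\times V$. Hence, for $v\in V$ and
$w\in H^1_\#$,
\[
J_\xi(v,w):=a''_\xi[v]+2\re a'_\xi(v,w)+a[w]=\lim_{t\to0}t^{-2}a_{t\xi}[v+tw]\ge0 .
\]
We define the effective form and its penalized version by
\begin{equation}
\beta_\xi[v]:=\inf_{w\in H^1_\#}J_\xi(v,w),\qquad
\beta^\ep_\xi[v]:=\min_{w\in H^1_\#}\bigl(J_\xi(v,w)+\ep^2\|w\|^2\bigr). \label{beta}
\end{equation}
The infimum need not be attained. The minimum is attained at a unique $w=N^\ep_\xi v$, and
$v_1:=\ep N^\ep_\xi v$ satisfies
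\begin{equation}
(v_1,\phi)_\ep=-\ep^{-1}a'_\xi(v,\phi)\quad\forall\phi\in H^1_\#,\qquad
\beta^\ep_\xi[v]=a''_\xi[v]-\|v_1\|_\ep^2. \label{corr}
\end{equation}
Thus $v_1$ is linear in $v$ and in $\xi$, and $v_1\in V^\bot$ (take $\phi\in V$). It follows that
$\beta^\ep_\xi[v]$ is a Hermitian form in $v$ and a quadratic form in $\xi$. The same is true of
$\beta_\xi[v]$, because $\beta^\ep_\xi[v]\downarrow\beta_\xi[v]$ as $\ep\downarrow0$. Moreover
\begin{equation}
0\le\beta_\xi[v]\le\beta^\ep_\xi[v]\le C|\xi|^2|v|_2^2. \label{betabd}
\end{equation}
Neither $V$, nor $\beta_\xi$, nor this $C$ depends on $\lambda$.

Put $q^0_\xi:=\beta_\xi+b$ on $V$, and
\[
\cQ(u,\phi):=\int_{\R^d}q^0_\xi\bigl(\hat u(\xi),\hat\phi(\xi)\bigr)d\xi,\qquad
\|u\|_U^2:=\cQ[u].
\]
The functions $u\in L^2(\R^d;V)$ with $\cQ[u]<\infty$ form a Hilbert space $U(\R^d)$, in which
$H^1(\R^d;V)$ is continuously and densely embedded. The translations
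$\tau_hu(x,y)=u(x-h,y)$ are unitary in it, and we write $\Delta_h=\tau_h-I$. For an open set $O$,
define the closed subspace
\[
U(O):=\{u\in U(\R^d):\ u(x,\cdot)=0\text{ for a.e. }x\notin O\}.
\]

Suppose for a moment that \eqref{P} holds. Then $V=\{v:\sqa\nabla v=0\}$ and
$J_\xi(v,w)=|\sqa(iv\otimes\xi+\nabla w)|_2^2$. As in \cite{KS}, let $W$ be the orthogonal
complement of $\{\sqa\nabla w:w\in H^1_\#\}$ in $L^2(Q)$, with orthogonal projector $P_W$. Then
\begin{equation}
\beta_\xi[v]=|T_\xi v|_2^2,\qquad T_\xi v:=P_W\bigl[\sqa\,iv\otimes\xi\bigr], \label{T}
\end{equation}
and $\widehat{Tu}(\xi):=T_\xi\hat u(\xi)$ defines a bounded operator $T:U(\R^d)\to L^2(\R^d;W)$.

\section{A modulus of degeneracy and related properties}

\begin{definition}
The \emph{modulus of degeneracy} is
\begin{equation}
\omega(\ep):=\ep+\sup_{w\in V^\bot,\ \|w\|_\ep\le1}|w|_2
+\sup_{|\xi|=1,\ v\in V,\ \|v\|\le1}\bigl(\beta^\ep_\xi[v]-\beta_\xi[v]\bigr). \label{omega}
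\end{equation}
\end{definition}

\begin{lemma}\label{omega0}
For every $a^{(1)}$, $\omega(\ep)\to0$ as $\ep\to0$.
\end{lemma}
\begin{proof}
Let $\ep_k\to0$, $w_k\in V^\bot$ and $\|w_k\|_{\ep_k}\le1$. Then $w_k$ is bounded in $H^1_\#$ and
$a[w_k]\le\ep_k^2$. Every weak limit point lies in $V\cap V^\bot=\{0\}$, so $|w_k|_2\to0$ by
Rellich's theorem. Hence the first supremum tends to zero.

The closed unit ball of $V$ is compact in $L^2(Q)$. By \eqref{betabd}, the functions
$\beta^\ep_\xi[v]-\beta_\xi[v]$ are continuous on the product of this compact set and the unit
sphere. They decrease to zero pointwise, hence uniformly by Dini's theorem.
\end{proof}

\subsection{Examples}\label{examples}

1. \emph{The class of \cite{KS}.} The key assumption of \cite{KS} reads
$\dist_{H^1}(w,V)\le C|a^{(1)}\nabla w|_2$ for all $w\in H^1_\#$. Together with \eqref{P} it
implies
\begin{equation}
a[w]\ge c\,\|w\|^2,\qquad\forall w\in V^\bot. \label{gap}
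\end{equation}
Whenever \eqref{gap} holds, with or without \eqref{P}, we have $\omega(\ep)\le C\ep$. Indeed, the
first supremum in \eqref{omega} is at most $C\ep$. By the Lax-Milgram lemma the infimum in
\eqref{beta} is attained at some $w\in V^\bot$ with $\|w\|\le C|\xi|\|v\|$, so the second supremum
is at most $C\ep^2$.

\medskip
2. \emph{Highly anisotropic fibers} \cite{CSZ,CK}. Let $n=1$, $d=3$, $\rho=1$, and
$F=B\times[0,1)$ with a smooth simply connected $B\Subset(0,1)^2$. Outside $F$ let $a^{(1)}=I$
and $a^{(0)}=0$. In $F$ let $a^{(1)}={\rm diag}(0,0,\alpha(y_3))$ with $\alpha\ge c$, and
$a^{(0)}={\rm diag}(1,1,0)$. Then $V$ consists of the functions $v=c_0+\tilde v(y_1,y_2)$ with
$c_0\in{\mathbb C}$ and $\tilde v\in H^1_0(B)$. Here \eqref{gap} fails, but still
$\omega(\ep)\le C\ep$.

To see this, let $w\in V^\bot$. Its $y_3$-average $\langle w\rangle$ also lies in $V^\bot$.
Extension from $Q\setminus F$ and Poincar\'e's inequality give
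$\|\langle w\rangle\|^2+|w-\langle w\rangle|_2^2\le Ca[w]$, as in \cite{CK}. So the first supremum
is $O(\ep)$. Next, $J_\xi(v,\cdot)$ is the sum of an integral over $Q\setminus F$ and one over
$F$. The former is minimized by a $y_3$-independent function $w_1$, which we extend to $F$
independently of $y_3$. The latter is minimized by $i\xi_3vN(y_3)$, where $N$ is the classical
one-dimensional corrector for $\alpha$. Let $\vartheta=\min(1,\ep^{-1}\dist(y,Q\setminus F))$ and
$w=w_1+i\xi_3N(\tilde v+c_0\vartheta)$. For $|\xi|=1$, both $J_\xi(v,w)-\beta_\xi[v]$ and
$\ep^2\|w\|^2$ are at most $C\ep\|v\|^2$. So the second supremum is $O(\ep)$ too.

\subsection{Comparison of the exact and the limit forms}

From now on $\ep\le1/d$, and $\ep$ is so small that $\omega=\omega(\ep)\le1$. We set
\[
\eta:=\omega\,(1+|\xi|^2),\qquad G_\xi v:=v+v_1=v+\ep N^\ep_\xi v .
\]
By \eqref{corr}, \eqref{discr} and \eqref{omega}, and since
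$\beta^\ep_\xi[v]\ge\beta_\xi[v]+\|v_1\|^2$ by \eqref{beta},
\begin{equation}
\|v_1\|_\ep\le C|\xi|\|v\|,\qquad|v_1|_2\le C\omega|\xi|\|v\|,\qquad
\|v_1\|^2\le\beta^\ep_\xi[v]-\beta_\xi[v]\le\eta\|v\|^2. \label{v1}
\end{equation}

\begin{theorem}\label{fibre}
For all $\xi\in\R^d$, $v\in V$ and $\phi\in H^1_\#$,
\begin{align}
|\phi-\Pi\phi|_2&\le C\omega^{1/2}(1+\eta)\,q^\ep_\xi[\phi]^{1/2}, \label{f1}\\
q^0_\xi[\Pi\phi]^{1/2}&\le C(1+\eta)^5\,q^\ep_\xi[\phi]^{1/2}, \label{f2}\\
\bigl|q^\ep_\xi(G_\xi v,\phi)-q^0_\xi(v,\Pi\phi)\bigr|
&\le C\eta(1+\eta)^6\,q^0_\xi[v]^{1/2}\,q^\ep_\xi[\phi]^{1/2}. \label{f3}
\end{align}
\end{theorem}
\begin{proof}
1. We work with the simpler form
\[
p=p_\xi:=\ep^{-2}a_{\ep\xi}+b=(\cdot,\cdot)_\ep+\ep^{-1}a'_\xi+a''_\xi,\qquad p\ge b .
\]
We have $q^\ep_\xi-p=(b_{\ep\xi}-b)-a_{\ep\xi}$ and $\ep|\xi|+\ep^2|\xi|^2+\ep^2\le2\eta$. Also
$b\le C(1+|\theta|^2)b_\theta$ by \eqref{bloch}. Therefore
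\begin{equation}
|(q^\ep_\xi-p)(u,\phi)|\le C\eta\,p[u]^{1/2}p[\phi]^{1/2},\qquad p\le C(1+\eta)q^\ep_\xi.
\label{pq}
\end{equation}
By \eqref{discr}, $a[u]^{1/2}\le a_\theta[u]^{1/2}+a''_\theta[u]^{1/2}$, whence
\begin{equation}
\|u\|_\ep\le p[u]^{1/2}+C_0|\xi|\,|u|_2. \label{shift}
\end{equation}
Thus $|\phi-\Pi\phi|_2\le\omega\|\phi\|_\ep\le C(\omega\eta)^{1/2}p[\phi]^{1/2}$, and \eqref{f1}
follows from \eqref{pq}. Moreover
\begin{equation}
\|r\|_\ep\le C(1+\eta)\,p[r]^{1/2},\qquad\forall r\in V^\bot. \label{rbd}
\end{equation}
Indeed, if $C_0\omega|\xi|\le1/2$, the last term of \eqref{shift} is absorbed using
$|r|_2\le\omega\|r\|_\ep$. Otherwise $|\xi|\le2C_0\eta$, and we use $|r|_2\le Cp[r]^{1/2}$.

2. We show that $G_\xi V$ and $V^\bot$ are almost orthogonal. For $r\in V^\bot$, \eqref{corr}
gives
\[
p(G_\xi v,r)=\ep^{-1}a'_\xi(v_1,r)+a''_\xi(v+v_1,r).
\]
By \eqref{discr}, $\ep^{-1}|a'_\xi[r]|\le C\omega|\xi|\|r\|_\ep^2$ on $V^\bot$. Polarizing this,
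and using \eqref{v1}, $\omega|\xi|\le\eta$ and \eqref{rbd}, we obtain
\begin{equation}
|p(G_\xi v,r)|\le C\eta(1+\eta)\|v\|\|r\|_\ep\le C\eta(1+\eta)^2\|v\|\,p[r]^{1/2}. \label{off}
\end{equation}

3. For real $t$, \eqref{corr} gives
\[
p_{t\xi}[v+tv_1]=\|v\|^2+t^2\beta^\ep_\xi[v]+t^3c_3+t^4c_4,\qquad
c_4=a''_\xi[v_1]\le C\eta^2\|v\|^2,
\]
with a real $c_3$ independent of $t$. The left hand side is at least
$\|v+tv_1\|^2\ge\|v\|^2$. So $\beta^\ep_\xi[v]+tc_3+t^2c_4\ge0$ for all $t$, which forces
\[
|c_3|\le2\bigl(\beta^\ep_\xi[v]\,c_4\bigr)^{1/2}.
\]
Taking $t=1$ and using \eqref{v1}, we find
$|p[G_\xi v]-q^0_\xi[v]|\le C\eta(1+\eta)q^0_\xi[v]$. By polarization,
\begin{equation}
|p(G_\xi v,G_\xi v')-q^0_\xi(v,v')|\le C\eta(1+\eta)\,q^0_\xi[v]^{1/2}q^0_\xi[v']^{1/2},
\qquad v,v'\in V. \label{diag}
\end{equation}
We also have $p[G_\xi v]\ge\|v\|^2+\bigl(\beta^\ep_\xi[v]^{1/2}-c_4^{1/2}\bigr)^2$, and hence
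\begin{equation}
q^0_\xi[v]^{1/2}\le C(1+\eta)\,p[G_\xi v]^{1/2}. \label{low}
\end{equation}

4. Write $\phi=G_\xi v'+r$, where $v'=\Pi\phi$ and $r\in V^\bot$. Note that
$\|v'\|\le\|\phi\|\le p[\phi]^{1/2}$. From $p[r]=p(\phi,r)-p(G_\xi v',r)$ and \eqref{off},
\[
p[r]^{1/2}\le C(1+\eta)^3p[\phi]^{1/2}.
\]
The same bound then holds for $p[G_\xi v']^{1/2}$, so
$q^0_\xi[v']^{1/2}\le C(1+\eta)^4p[\phi]^{1/2}$ by \eqref{low}. With \eqref{pq} this proves
\eqref{f2}. Adding \eqref{diag} and \eqref{off} now gives
\[
|p(G_\xi v,\phi)-q^0_\xi(v,v')|\le C\eta(1+\eta)^5q^0_\xi[v]^{1/2}p[\phi]^{1/2}.
\]
Finally $p[G_\xi v]\le C(1+\eta)^2q^0_\xi[v]$ by \eqref{diag}, so \eqref{pq} yields \eqref{f3}.
\end{proof}

\section{The two-scale limit problem and the resolvent convergence}

Let $H=L^2(\R^d\times Q)$ with $(f,\phi)_H=\iint\rho f\cdot\overline\phi$. For $f\in H$ and an
open set $O$, let $R_Of\in U(O)$ be the unique solution of
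\begin{equation}
\cQ(R_Of,\phi)=(f,\phi)_H,\qquad\forall\phi\in U(O). \label{lim}
\end{equation}
Then $\|R_Of\|_U\le C\|f\|_2$. If $O\subset O'$, then $R_Of$ is the $\cQ$-orthogonal projection
of $R_{O'}f$ on $U(O)$. The limit solution is $u_0:=R_\Omega f$, which depends only on
$f|_{\Omega\times Q}$. We measure the error by
\[
\Err(\ep):=\|u^\ep-S_\ep u_0\|_2+\|\ep\nabla u^\ep-S_\ep\nabla_yu_0\|_2
+\bigl\|\sqa(\cdot/\ep)\nabla u^\ep-S_\ep Tu_0\bigr\|_2,
\]
where the last term is included only when \eqref{P} holds. Put
\begin{gather*}
\Omega_{+t}=\{x:\dist(x,\Omega)<t\},\qquad\Omega_{-t}=\{x:\dist(x,\R^d\setminus\Omega)>t\},\\
u^\pm:=R_{\Omega_{\pm2\delta}}f,\qquad\cD(\delta):=\|u^+-u^-\|_U .
\end{gather*}

\begin{theorem}\label{basic}
Let $\Omega$ be any open set, $f\in H$, $f^\ep\in L^2(\Omega)$ and $\delta=\omega(\ep)^{1/2}$.
Then, with $C$ independent of $\Omega$,
\begin{equation}
\Err(\ep)\le C\Bigl(\|f^\ep-S_\ep f\|_{L^2(\Omega)}+\cD(\delta)+\delta\|f\|_2
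+\sup_{|h|\le\delta}\|\Delta_hf\|_2\Bigr). \label{basicest}
\end{equation}
\end{theorem}
\begin{proof}
Denote the expression in brackets by $X$.

1. Let $[u]^2:=\int\min(1,\eta)\,q^0_\xi[\hat u(\xi)]\,d\xi$. Up to a constant factor,
$\min(1,\delta^2|\xi|^2)$ is bounded by the mean of $|e^{ih\cdot\xi}-1|^2$ over $|h|\le\delta$.
Hence $[u]\le\delta\|u\|_U+C\sup_{|h|\le\delta}\|\Delta_hu\|_U$.

If $\Omega_{-2\delta}\subset O\subset\Omega_{+2\delta}$, then $\|R_Of-u^\pm\|_U\le\cD(\delta)$ by
orthogonality. This applies to $O=\Omega+h$ for $|h|\le\delta$. Since
$\tau_hu_0=R_{\Omega+h}\tau_hf$, we get $\|\Delta_hu_0\|_U\le2\cD(\delta)+C\|\Delta_hf\|_2$.
Therefore
\begin{equation}
\|u^--u_0\|_U+[u^-]\le CX. \label{um}
\end{equation}

2. Let $M$ be convolution in $x$ with an even non-negative mollifier supported in
$\{|x|<\delta\}$. Its symbol is $m(\delta\xi)$, where $m$ is a real Schwartz function with
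$m(0)=1$. As $\eta=\delta^2+|\delta\xi|^2$, for every $k$ we have
\begin{equation}
(1+\eta)^k|m(\delta\xi)|\le C_k,\qquad
\eta^{1/2}(1+\eta)^k|m(\delta\xi)|+|1-m(\delta\xi)|\le C_k\min(1,\eta^{1/2}). \label{moll}
\end{equation}
Define $\Psi$ by $\hat\Psi(\xi)=m(\delta\xi)G_\xi\hat u^-(\xi)$. Since $G_\xi$ is affine in
$\xi$, $\Psi$ is obtained from $Mu^-$ by a first order differential operator in $x$. So
$\Psi\in H^1(\R^d;H^1_\#)$ vanishes outside $\Omega_{-\delta}$. The operators $S_\ep$ and $K_\ep$
enlarge supports by at most $\sqrt d\,\ep/2\le\delta/2$. Hence $S_\ep\Psi\in H^1(\R^d)$ vanishes
outside $\Omega_{-\delta/2}$, and
\[
e:=u^\ep-S_\ep\Psi\in H^1_0(\Omega).
\]

3. Put $Y=E_\ep[e]^{1/2}$. By \eqref{lift}, \eqref{pq} and \eqref{moll},
$MK_\ep e\in L^2(\R^d;H^1_\#)$. Let $\psi:=\Pi MK_\ep e$, with $\Pi$ acting in $y$. This function
vanishes outside $\Omega_{+2\delta}$. Apply Theorem \ref{fibre} with $v=\hat u^-(\xi)$ and
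$\phi=\widehat{K_\ep e}(\xi)$, multiply by $m(\delta\xi)$, and use \eqref{lift} and \eqref{moll}.
This gives
\[
\|MK_\ep e-\psi\|_2\le C\delta Y,\qquad\|\psi\|_U\le CY,\qquad
|E_\ep(S_\ep\Psi,e)-\cQ(u^-,\psi)|\le C[u^-]\,Y .
\]
In particular $\psi\in U(\Omega_{+2\delta})$, so that $\cQ(u^+,\psi)=(f,\psi)_H$. Using also
$(S_\ep f,e)_{H_\ep}=(f,K_\ep e)_H$, we can write
\begin{align*}
Y^2&=(f^\ep,e)_{H_\ep}-E_\ep(S_\ep\Psi,e)\\
&=(f^\ep-S_\ep f,e)_{H_\ep}+(f-Mf,K_\ep e)_H+(f,MK_\ep e-\psi)_H\\
&\qquad+\cQ(u^+-u^-,\psi)+\bigl(\cQ(u^-,\psi)-E_\ep(S_\ep\Psi,e)\bigr).
\end{align*}
Each of the five terms is bounded by $CXY$. Thus $Y\le CX$.

4. It remains to remove the corrector. By \eqref{v1} and $\ep|\xi|\le\eta^{1/2}$,
\[
|G_\xi v-v|_2+|\nabla_{\ep\xi}G_\xi v-\nabla v|_2\le C(\eta^{1/2}+\eta)\|v\| .
\]
Under \eqref{P} we also have
\[
\ep^{-1}\sqa\,\nabla_{\ep\xi}G_\xi v=\sqa\bigl(iv\otimes\xi+\nabla N^\ep_\xi v\bigr)
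+\sqa\,iv_1\otimes\xi .
\]
The first term on the right has projection $T_\xi v$ on $W$, and its squared norm is at most
$\beta^\ep_\xi[v]$. By \eqref{T} and \eqref{v1}, it differs from $T_\xi v$ by at most
$\eta^{1/2}\|v\|$. The second term has norm at most $C\eta\|v\|$. So \eqref{moll} and \eqref{um}
give
\[
\|\Psi-u_0\|_2+\|\ep\nabla^\ep\Psi-\nabla_yu_0\|_2+\|\sqa\,\nabla^\ep\Psi-Tu_0\|_2\le CX,
\]
with the last term present only under \eqref{P}. Now apply the contraction $S_\ep$, use
\eqref{chain}, and estimate the contribution of $e$ by \eqref{apriori}.
\end{proof}

To control $\cD(\delta)$ we need to localize in $x$. Since $\cQ$ need not be the integral of a
non-negative density, we do this in Fourier variables. For scalar $\chi\in C_0^\infty(\R^d)$ let
\[
|\chi|_*=\int(1+|k|)^3|\hat\chi(k)|\,dk,\qquad
c_\chi(u,\phi)=\cQ(\chi u,\phi)-\cQ(u,\overline\chi\phi).
\]

\begin{lemma}\label{mult}
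For $\lambda\ge1$ and $u,\phi\in U(\R^d)$, with $C$ independent of $\lambda$,
\[
\|\chi u\|_U\le C|\chi|_*\|u\|_U,\qquad
|c_\chi(u,\phi)|\le C\lambda^{-1/2}|\chi|_*\|u\|_U\|\phi\|_U .
\]
By equivalence of norms, the first bound holds for every $\lambda>0$ with $C=C(\lambda)$.
\end{lemma}
\begin{proof}
Let $e_k(x)=e^{ik\cdot x}$, so that $\cQ[e_ku]=\int q^0_{\xi+k}[\hat u(\xi)]\,d\xi$. For fixed
$v$, $\beta_\xi[v]$ is a non-negative quadratic form in $\xi$. By the Cauchy-Schwarz inequality
and \eqref{betabd},
\[
|\beta_{\xi+k}[v]-\beta_\xi[v]|\le C|k|\,\beta_\xi[v]^{1/2}|v|_2+C|k|^2|v|_2^2
\le C(1+|k|)^2\lambda^{-1/2}q^0_\xi[v].
\]
Hence $\|e_ku\|_U\le C(1+|k|)\|u\|_U$ and, by polarization,
\[
|\cQ(e_ku,e_k\phi')-\cQ(u,\phi')|\le C(1+|k|)^2\lambda^{-1/2}\|u\|_U\|\phi'\|_U .
\]
Take $\phi'=e_{-k}\phi$, and integrate against $\hat\chi(k)$.
\end{proof}

\begin{definition}
An open set $\Omega$ is \emph{admissible} if each point of $\partial\Omega$ lies in an open ball
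$B$ for which there are numbers $t_k\to1$ and vectors $h_k\to0$ with
$t_k(\overline\Omega\cap B)+h_k\subset\Omega$.
\end{definition}

This covers the domains of \cite{KS}, bounded or not: $\R^d$, and domains which are locally
strictly star-shaped or locally epigraphs of continuous functions. The next proof follows the
scheme of \cite[Theorem 5.5]{KS}.

\begin{lemma}\label{dense}
Let $\Omega$ be admissible. Every $u\in U(\R^d)$ supported in $\overline\Omega$ is a limit in
$U(\R^d)$ of functions compactly supported in $\Omega$. Consequently $\cD(\delta)\to0$ as
$\delta\to0$, for every $f\in H$.
\end{lemma}
\begin{proof}
Let $\chi\in C_0^\infty$ equal one near the origin. The operators $u\mapsto\chi(\cdot/R)u$,
$R\ge1$, are uniformly bounded in $U(\R^d)$ by Lemma \ref{mult}. So are the operators
$u\mapsto u((\cdot-h_k)/t_k)$, by the homogeneity of $\beta_\xi$. Both families converge strongly
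to the identity on $H^1(\R^d;V)$, and hence on $U(\R^d)$. By the first family and a partition of
unity, we may assume that $u$ has compact support either in $\Omega$ or in one of the sets
$\overline\Omega\cap B$. In the latter case the second family moves the support into $\Omega$.

Thus $\bigcap_\delta U(\Omega_{+2\delta})$ is the closure of
$\bigcup_\delta U(\Omega_{-2\delta})$. The functions $u^\pm$ are the projections of $R_{\R^d}f$ on
these two monotone families of subspaces, so they have the same strong limit.
\end{proof}

\begin{theorem}\label{main}
Assume \eqref{coerc} and \eqref{nonneg}. Let $\Omega$ be admissible, $\lambda>0$ and
$f^\ep\wts f$. Then
\[
u^\ep\wts u_0,\qquad\ep\nabla u^\ep\wts\nabla_yu_0,
\]
where $u_0\in U(\Omega)$ is the unique solution of \eqref{lim} with $O=\Omega$. If \eqref{P}
holds, then also $\sqa(x/\ep)\nabla u^\ep\wts Tu_0$. If $f^\ep\sts f$, all these convergences are
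strong.
\end{theorem}
\begin{proof}
If $f^\ep\sts f$, then $\Err(\ep)\to0$ by Theorem \ref{basic}, Lemmas \ref{omega0} and
\ref{dense}, and \eqref{strong}. By \eqref{strong} again, this is the last assertion.

Let $f^\ep\wts f$. For $g\in L^2(\Omega\times Q)$, let $v^\ep$ solve \eqref{weak} with right hand
side $S_\ep g$. Then $v^\ep\sts R_\Omega g$, and by symmetry
\[
(u^\ep,S_\ep g)_{H_\ep}=(f^\ep,v^\ep)_{H_\ep}\to(f,R_\Omega g)_H=(u_0,g)_H .
\]
So the bounded sequence $u^\ep$ has $u_0$ as its only weak two-scale limit point. The sequence
$\ep\nabla u^\ep$ is bounded by \eqref{apriori}, and integration by parts identifies its limit as
$\nabla_yu_0$.

Under \eqref{P} the fluxes $\sqa(x/\ep)\nabla u^\ep$ are bounded. Let $\sigma$ be one of their
weak two-scale limit points. We use the test functions of \cite[Lemmas 3.2 and 5.1]{KS}. Taking
$\phi=\ep g(x)w(x/\ep)$ in \eqref{weak}, with $g\in C_0^\infty(\Omega)$ and smooth periodic $w$,
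shows that $\sigma\in L^2(\Omega;W)$. For $\psi\in W$ the field $(\sqa\psi)(x/\ep)$ is divergence
free. Integrating by parts and passing to the limit, we find
\begin{equation}
\int_\Omega\int_Q\sigma\cdot g\psi=-\int_\Omega\int_Qu_0\cdot\Div_x\bigl(g\sqa\psi\bigr),
\qquad\forall g\in C_0^\infty(\R^d),\ \psi\in W. \label{fluxid}
\end{equation}
After extension by zero and the Fourier transform, this says that $\sigma=Tu_0$.
\end{proof}

\begin{remark}
Under \eqref{P}, \eqref{lim} is the limit problem of \cite{KS}. The energy space there consists of
those $u_0\in L^2(\Omega;V)$ which satisfy \eqref{fluxid} with some $\sigma\in L^2(\Omega;W)$. By
\eqref{T} these belong to $U(\Omega)$, and the two forms agree. Conversely, if $u\in U(\Omega)$,
then $Tu$ vanishes a.e. outside $\Omega$ by Lemma \ref{dense} and the locality of $T$, so $u$
satisfies \eqref{fluxid}. Thus Theorem \ref{main} contains \cite[Theorem 5.6]{KS}.
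\end{remark}

The form $\cQ-\lambda(\cdot,\cdot)_H$ on $U(\Omega)$ is closed, non-negative and independent of
$\lambda$. It defines a self-adjoint operator $A_0$ in the closure of $U(\Omega)$ in $H$. If $P$
is the orthogonal projector on this closure, then $u_0=(A_0+\lambda)^{-1}Pf$. So Theorem
\ref{main} asserts weak and strong two-scale (pseudo-)resolvent convergence to $A_0$ in the sense
of \cite{Zh,KS}.

\section{The rate of convergence}

In this section constants may depend on $\Omega$. We assume that
$\|f\|_{(1)}:=\|f\|_2+\|\nabla_xf\|_2<\infty$, so that $\|\Delta_hf\|_2\le|h|\,\|f\|_{(1)}$.

\begin{lemma}\label{star}
Let $\Omega$ be bounded and star-shaped with respect to every point of a ball. Then
$\cD(\delta)\le C\delta^{1/2}\|f\|_{(1)}$ for small $\delta$.
\end{lemma}
\begin{proof}
Let the ball be $B_r=\{|x|<r\}$, and put $t=4\delta/r\le1/2$. Since
$(1-t)\Omega+B_{4\delta}\subset\Omega$, we have $(1-t)\Omega_{+2\delta}\subset\Omega_{-2\delta}$.
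So $u_t(x,y):=u^+(x/(1-t),y)$ belongs to $U(\Omega_{-2\delta})$. By the projection property and
\eqref{lim},
\[
\cD(\delta)^2\le\cQ[u_t-u^+]=\cQ[u_t]-\cQ[u^+]-2\re(f,u_t-u^+)_H .
\]
By homogeneity, $\cQ[u_t]\le(1-t)^{d-2}\cQ[u^+]\le(1+Ct)\cQ[u^+]$. A change of variables moves the
dilation onto $f$. As $u^+$ has bounded support, this gives
$|(f,u_t-u^+)_H|\le Ct\|f\|_{(1)}\|u^+\|_2$. Hence $\cD(\delta)^2\le Ct\|f\|_{(1)}^2$.
\end{proof}

Now let $\Omega$ be a bounded Lipschitz domain. By the uniform cone property there are finitely
many real $\chi_j\in C_0^\infty(\R^d)$ with $\sum\chi_j^2=1$ near $\overline\Omega$, unit vectors
$n_j$, and $\kappa,t_0>0$ such that
\begin{equation}
(\supp\chi_j\cap\Omega_{+\kappa t})+tn_j\subset\Omega_{-\kappa t},\qquad0<t\le t_0. \label{cone}
\end{equation}
We use localized translations, as Savar\'e and Schimperna did for elliptic problems \cite{Sa,SS}.
In the elliptic case the localization errors are of lower order, because the solution has a full
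gradient. Here they are not, and we control them through second differences.

\begin{lemma}\label{besov}
Let $\Omega$ be a bounded Lipschitz domain. For every $\lambda>0$ there is $s\in(0,1/2)$ such that
\begin{equation}
\|\Delta_hu_0\|_U\le C|h|^s\|f\|_{(1)}\quad\forall h\in\R^d,\qquad
\cD(\delta)\le C\delta^s\|f\|_{(1)}\quad\text{for small }\delta. \label{bes}
\end{equation}
Any prescribed $s<1/2$ is allowed if $\lambda\ge\Lambda$, where $\Lambda$ depends only on $s$,
$\Omega$ and the coefficients.
\end{lemma}
\begin{proof}
1. Fix $s\in(0,1/2)$. In steps 1--3 we take $\lambda\ge1$, and constants are independent of
$\lambda$ and of an auxiliary parameter $h_0>0$. Write $u=u_0$, $\varpi(h)=(|h|+h_0)^s$, and
\[
A=\|u\|_U+\sup_h\frac{\|\Delta_hu\|_U}{\varpi(h)}<\infty,\qquad
\|f\|_{(s)}=\|f\|_2+\sup_{h\ne0}\frac{\|\Delta_hf\|_2}{|h|^s},\qquad
Z=A\|f\|_{(s)}+\lambda^{-1/2}A^2 .
\]
Note that $\|u\|_U^2=(f,u)_H\le CZ$. Fix $j$, let $\chi=\chi_j^2$, and define
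\[
F(h):=\re\bigl[(\chi\tau_hu,f)_H-(\chi\tau_hf,u)_H-c_\chi(\tau_hu,u)\bigr].
\]
This function is bounded and $F(0)=0$. Each of its three terms has the form
${\mathcal B}_\chi(\tau_hg_1,g_2)$, where ${\mathcal B}_\chi$ is linear in $\chi$ and
${\mathcal B}_\chi(\tau_hg_1,g_2)={\mathcal B}_{\tau_{-h}\chi}(g_1,\tau_{-h}g_2)$. Hence
\[
{\mathcal B}_\chi(\Delta_h^2g_1,g_2)={\mathcal B}_\chi(\Delta_hg_1,\Delta_{-h}g_2)
+{\mathcal B}_{\Delta_{-h}\chi}(\Delta_hg_1,\tau_{-h}g_2).
\]
As $|\Delta_{-h}\chi|_*\le C|h|^s$, Lemma \ref{mult} gives $|F(2h)-2F(h)|\le C\varpi(h)^2Z$ for
all $h$. We now use the telescoping argument of Marchaud's inequality. Since
$\varpi(2^kh)^2\le2^{2ks}\varpi(h)^2$ and $2s<1$,
\begin{equation}
|F(h)|=\Bigl|\sum_{k\ge0}2^{-k-1}\bigl(F(2^{k+1}h)-2F(2^kh)\bigr)\Bigr|\le C\varpi(h)^2Z.
\label{march}
\end{equation}

2. Let $h\in\Gamma_j:=\{tn_j+z:0<t\le t_0,\ |z|\le\kappa t\}$. Put $u'=\tau_{-h}u$,
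$f'=\tau_{-h}f$ and $g=u'-u$. Then $u'=R_{\Omega-h}f'$. By \eqref{cone}, both $\chi u$ and
$\chi u'$ belong to $U(\Omega-h)$. Therefore
\[
\cQ(u',\chi g)=(f',\chi g)_H,\quad\cQ(u,\chi u)=(f,\chi u)_H,\quad
\cQ(\chi u',u)=(f',\chi u)_H+c_\chi(u',u).
\]
Combining these identities, we obtain
\[
\re\cQ(g,\chi g)=\re(f'-f,\chi g)_H+F(-h).
\]
Also $\cQ[\chi_jg]=\cQ(g,\chi g)+c_{\chi_j}(g,\chi_jg)$. By \eqref{march} and Lemma \ref{mult},
$\|\chi_jg\|_U^2\le C\varpi(h)^2Z$. Since
$\Delta_{-h}(\chi u)=\chi_j(\chi_jg)+(\Delta_{-h}\chi)u'$, it follows that
\begin{equation}
\|\Delta_{-h}(\chi_j^2u)\|_U^2\le C\varpi(h)^2Z. \label{loc}
\end{equation}

3. Any $h$ with $0<|h|\le\kappa t_0$ equals $(tn_j+h)-tn_j$ with $t=|h|/\kappa$. This is a
difference of two elements of $\Gamma_j$ of length at most $C|h|$. So \eqref{loc} holds for all
such $h$, and it is trivial for larger $|h|$. Summing over $j$ gives
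\[
A^2\le C\bigl(A\|f\|_{(s)}+\lambda^{-1/2}A^2\bigr).
\]
For $\lambda\ge\Lambda(s)$ the last term is absorbed. Letting $h_0\to0$, we conclude that
\begin{equation}
\|R_\Omega f\|_U+|h|^{-s}\|\Delta_hR_\Omega f\|_U\le C\|f\|_{(s)}
\qquad\text{whenever }\|f\|_{(s)}<\infty. \label{large}
\end{equation}

4. Let $\Lambda=\Lambda(1/4)$ and $0<\lambda<\Lambda$. Denote by $R$ the operator $R_\Omega$ for
the parameter $\Lambda$; its norm in $H$ is at most $1/\Lambda$. By the resolvent identity,
$u_0=\sum_{k\ge0}Rf_k$ with $f_k=((\Lambda-\lambda)R)^kf$. Here $\|f_k\|_2\le Cl^k\|f\|_2$ with
$l=1-\lambda/\Lambda<1$. By \eqref{large}, $\|f_k\|_{(1/4)}\le L^k\|f\|_{(1/4)}$ for some $L$.
Thus, for $0<\vartheta<1$,
\[
\|\Delta_hRf_k\|_U\le C\min\bigl(l^k,L^k|h|^{1/4}\bigr)\|f\|_{(1)}
\le C\bigl(l^{1-\vartheta}L^\vartheta\bigr)^k|h|^{\vartheta/4}\|f\|_{(1)} .
\]
This is summable for small $\vartheta$. The first bound in \eqref{bes} is now proved in all cases.

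5. Let $t=2\delta/\kappa$ and $\Theta\phi:=\sum_j\tau_{tn_j}(\chi_j^2\phi)$. For small $\delta$,
$\Theta$ maps $U(\Omega_{+2\delta})$ into $U(\Omega_{-2\delta})$ by \eqref{cone}, and
$\Theta\phi-\phi=\sum_j\Delta_{tn_j}(\chi_j^2\phi)$. Hence
\[
\|u_0-u^-\|_U\le\|u_0-\Theta u_0\|_U\le C\delta^s\|f\|_{(1)} .
\]
For $\phi=u^+-u_0$, equation \eqref{lim} for $u^+$ and for $u_0$ gives
\[
\cQ[\phi]=(f,\phi-\Theta\phi)_H-\cQ(u_0,\phi-\Theta\phi)
=\sum_j\Bigl(\cQ(\Delta_{-tn_j}u_0,\chi_j^2\phi)-(\Delta_{-tn_j}f,\chi_j^2\phi)_H\Bigr).
\]
The right hand side is at most $C\delta^s\|f\|_{(1)}\|\phi\|_U$, which completes the proof.
\end{proof}

Inserting Lemmas \ref{star} and \ref{besov} into Theorem \ref{basic}, with
$\delta=\omega(\ep)^{1/2}$, we obtain the quantitative form of Theorem \ref{main}.

\begin{theorem}\label{rate}
Assume \eqref{coerc} and \eqref{nonneg}, and let $\lambda>0$. For all small $\ep$, all
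$f^\ep\in L^2(\Omega)$ and all $f\in H^1(\R^d;L^2(Q))$, the estimate
\[
\Err(\ep)\le C\,\omega(\ep)^\gamma\bigl(\|f\|_2+\|\nabla_xf\|_2\bigr)
+C\|f^\ep-S_\ep f\|_{L^2(\Omega)}
\]
holds in each of the following cases.

(i) $\Omega$ is bounded and star-shaped with respect to a ball, and $\gamma=1/4$.

(ii) $\Omega$ is a bounded Lipschitz domain, and $\gamma>0$ depends only on $\Omega$, $\lambda$
and the coefficients. Any prescribed $\gamma<1/4$ is allowed for sufficiently large $\lambda$.

\noindent Under \eqref{gap}, and in particular under the assumptions of \cite{KS}, $\omega(\ep)$
may be replaced by $\ep$.
\end{theorem}

For a non-oscillating right hand side $f^\ep=f\in H^1(\R^d)$, the last term is at most
$C\ep\|\nabla f\|_2$ and can be dropped.

\section{Sharpness of the estimates}\label{sharp}

In both examples below \eqref{P} holds, $\Omega=(0,1)^d$, $\rho=I$ and $\lambda=1$. The right hand
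side $f^\ep$ is a constant, and $f\in C_0^\infty(\R^d)$ equals this constant near
$\overline\Omega$. So $f^\ep=S_\ep f$ in $\Omega$ for small $\ep$, and Theorem \ref{rate}(i)
applies.

\medskip
1. \emph{An elastic laminate.} Let $n=d=2$, let $\chi_1$ be the characteristic function of the
layer $\{0<y_2<1/2\}$, and let
\[
a^{(1)}\zeta\cdot\zeta=\chi_1|\sym\zeta|^2,\qquad
a^{(0)}\zeta\cdot\zeta=(1-\chi_1)|\sym\zeta|^2,\qquad f^\ep={\bf e}_2=(0,1).
\]
The assumptions of \cite{KS} hold, by Korn's inequality in the periodic layer and extension from
it. The space $V$ consists of the functions which are constant in the layer. The stiff layers have
a bending stiffness of order $\ep^2$. It disappears in the limit, but produces a boundary layer of
width $\ep^{1/2}$. (For limit problems in stratified elastic media, see \cite{Be}.)

\begin{proposition}
For this laminate and all small $\ep$,
\[
c\,\ep^{1/4}\le\|u^\ep-S_\ep u_0\|_{L^2(\Omega)}\le C\ep^{1/4}.
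\]
\end{proposition}
\begin{proof}
Take $w\in H^1_\#$ equal to $-iy_2\xi$ in the layer. Then $i{\bf e}_2\otimes\xi+\nabla w$ is
antisymmetric there, so $\beta_\xi[{\bf e}_2]=0$ for all $\xi$. Hence
$u_0={\bf 1}_\Omega(x){\bf e}_2$ solves \eqref{lim}, with $Tu_0=0$ and
$\|S_\ep u_0-{\bf e}_2\|_{L^2(\Omega)}\le C\ep^{1/2}$. Theorem \ref{rate} gives the upper bound,
and also
\begin{equation}
\|\chi_1(\cdot/\ep)\sym\nabla u^\ep\|_2\le C\ep^{1/4}. \label{strain}
\end{equation}

We recall Korn's inequality for a clamped strip $\Sigma=(-\ell,L\ell)\times(0,\ell)$,
$L\in{\mathbb N}$. If $u\in H^1(\Sigma)$ vanishes for $x_1<0$, then
\begin{equation}
\|u\|_{L^2(\Sigma)}\le C\ell L^2\|\sym\nabla u\|_{L^2(\Sigma)}. \label{korn}
\end{equation}
To prove it, scale to $\ell=1$. On $\Sigma_j=(j-1,j+1)\times(0,1)$, $0\le j<L$, choose rigid
motions $r_j$ with $\|u-r_j\|_{L^2(\Sigma_j)}\le Cs_j$, where
$s_j=\|\sym\nabla u\|_{L^2(\Sigma_j)}$. Put $r_{-1}=0$ and $s_{-1}=0$. The affine function
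$r_j-r_{j-1}$ has $L^2$-norm at most $C(s_j+s_{j-1})$ on $(j-1,j)\times(0,1)$. So it is bounded by
$CL(s_j+s_{j-1})$ on $\Sigma$. Hence $\sup_\Sigma|r_j|\le CL^{3/2}\|\sym\nabla u\|_{L^2(\Sigma)}$
for every $j$, and \eqref{korn} follows.

Take $\ell=\ep/2$ and $L=\lfloor\kappa\ep^{-1/2}\rfloor$, with $\kappa\in(0,1)$ fixed. Let $Z_\ep$
be the union of the parts $\{0<x_1<L\ell\}$ of the stiff layers lying in $\{0<x_2<1\}$. For small
$\ep$ its area is at least $c\kappa\ep^{1/2}$. By \eqref{korn} and \eqref{strain},
$\|u^\ep\|_{L^2(Z_\ep)}\le C\kappa^2\ep^{1/4}$. Therefore
\[
\|u^\ep-{\bf e}_2\|_{L^2(\Omega)}\ge\bigl(c\kappa^{1/2}-C\kappa^2\bigr)\ep^{1/4},
\]
with $c$ and $C$ independent of $\kappa$. Choosing $\kappa$ small gives the lower bound.
\end{proof}

2. \emph{Arbitrarily slow convergence.} The key assumption of \cite{KS} is not needed for
convergence, but without it the modulus $\omega$ cannot be replaced by any fixed rate.

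\begin{proposition}
Let $r(\ep)>0$ tend to zero as $\ep\to0$. Let $n=d=1$, $a^{(0)}=1$ and $f^\ep=1$. There exist a
coefficient $a^{(1)}=\alpha(y)\in(0,1]$ and a sequence $\ep_k\to0$ along which
\[
\|u^\ep-S_\ep u_0\|_{L^2(\Omega)}\ge c\,\omega(\ep)^{1/4}\qquad\text{and}\qquad
\|u^\ep-S_\ep u_0\|_{L^2(\Omega)}\big/r(\ep)\to\infty .
\]
\end{proposition}
\begin{proof}
Choose a decreasing sequence $\ep_k\le(k+1)^{-2}$, $k\ge1$, with $r(\ep_k)\le1/k$. Put
$\alpha_k=2^{-k}\ep_k^2$. Let $\alpha=\alpha_k$ on disjoint intervals of length $\alpha_k$, and
$\alpha=1$ elsewhere in $Q$. Then
\[
\mu(\ep):=\int_Q(\alpha+\ep^2)^{-1}dy\to\infty\quad\text{as }\ep\to0,\qquad\mu(\ep_k)\le k+1 .
\]
Here $V$ consists of the constants and $V^\bot$ of the functions with zero mean. For $w\in V^\bot$
the Cauchy-Schwarz inequality gives $|w|_2\le\int_Q|w'|\le\ep\mu^{1/2}\|w\|_\ep$. Next take
$w\in V^\bot$ with $i+w'=i\mu^{-1}(\alpha+\ep^2)^{-1}$. Since
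$\|w\|^2\le3|w'|_2^2\le3|i+w'|_2^2$,
\[
\beta^\ep_1[1]\le3\int_Q(\alpha+\ep^2)|i+w'|^2dy=3/\mu .
\]
So $\beta_\xi=0$, $u_0={\bf 1}_\Omega$ and $Tu_0=0$.

Let $\ep=\ep_k$ with $k$ large. Then $\ep\le\mu^{-2}$, and the above bounds give $\omega\le5/\mu$.
By Theorem \ref{rate}(i), $\int a^\ep|(u^\ep)'|^2dx\le C\mu^{-1/2}$. Hence
\[
|u^\ep(x)|^2\le C\mu^{-1/2}\int_0^x\frac{dx'}{a^\ep(x')}\le C(x+\ep)\mu^{1/2},
\]
so that $|u^\ep|\le1/2$ on an interval $(0,c\mu^{-1/2})$. As
$\|S_\ep u_0-1\|_{L^2(\Omega)}\le\ep^{1/2}\le1/\mu$, we obtain
\[
\|u^\ep-S_\ep u_0\|_{L^2(\Omega)}\ge c\,\mu^{-1/4}
\ge c\max\bigl((\omega/5)^{1/4},(k+1)^{-1/4}\bigr).
\]
Both assertions follow.
\end{proof}

Two questions remain open. The first is whether $\gamma=1/4$ holds in every bounded Lipschitz
domain and for every $\lambda>0$. By Theorem \ref{basic} it would suffice to prove
$\cD(\delta)=O(\delta^{1/2})$, which concerns the limit problem alone. The second is to
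characterize the tensors $a^{(1)}$ for which the rate improves to $\ep^{1/2}$, as it does in the
setting of \cite{BDG}.

\end{document}
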